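\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}

\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Log-concavity and approximation of $q$-Boson eigenfunctions]
{On the log-concavity and the polynomial-time approximation
of the eigenfunctions for the $q$-Boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe eigenfunctions of the $q$-Boson system with $k$ particles are sums of $k!$ terms,
which reduce to a determinant at $q=0$ and to a permanent at $q=1$.
We prove that, for every $0\le q<1$ and all positive spectral parameters,
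they are the coefficients of a Lorentzian polynomial and
can be computed with any prescribed relative error in randomized polynomial time.
We obtain such an algorithm also for all skew Hall--Littlewood and $q$-Whittaker polynomials
at positive arguments, and for the probability of an arbitrary configuration of
$q$-TASEP with step initial data.
The proof rests on a new property of the $q$-deformed bosonic operators:
the matrix elements of their ordered products form a Lorentzian polynomial.
\end{abstract}

\maketitle

{\small
\noindent{\it 2020 Math. Subj. Class.}
82B23, 05E05, 60K35, 68W20.}
\medskip


\section{Introduction}

This article shows that the eigenfunctions of the $q$-Boson system have a strong
log-concavity property, and that they can be approximated in polynomial time.

The $q$-Boson system is the integrable zero-range process of Sasamoto and Wadati \cite{SW}.
Its eigenfunctions were studied by Borodin, Corwin, Petrov and Sasamoto \cite{BCPS},
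and they belong to the family of symmetric rational functions of Borodin \cite{Bor}.
With $t=q^{2}$ and $x_{1}\ge \cdots \ge x_{k}$ they read
\begin{align}
h_{\vec z}(\vec x)=\sum_{\sigma \in \mathfrak{S}_{k}}
\prod_{1\le i<j \le k}\frac{z_{\sigma(i)}-t z_{\sigma(j)}}{z_{\sigma(i)}-z_{\sigma(j)}}
\prod_{i=1}^{k}\left(\frac{z_{\sigma(i)}}{1+z_{\sigma(i)}}\right)^{x_{i}}.
\label{eq:def-h}
\end{align}
Takeyama \cite{T} expressed these functions, and their multi-species extension,
as matrix elements of products of $q$-deformed bosonic operators.
Borodin and Wheeler \cite{BW} later developed the spectral theory of the multi-species functions.

These formulas leave open whether the eigenfunctions can be evaluated when $k$ is large.
The sum \eqref{eq:def-h} has $k!$ terms of both signs, and the operator formula
has exponentially many positive terms.
At $t=0$ the sum is a ratio of determinants.
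At $t=1$ it is a permanent, which can be approximated by the algorithm of
Jerrum, Sinclair and Vigoda \cite{JSV}.
For the interacting case $0<t<1$ we know of no polynomial-time method.
The same is true of the Hall--Littlewood polynomials, which interpolate between
Schur and monomial symmetric polynomials and include
the spherical functions of $GL_{n}(\mathbb{Q}_{p})$ \cite{Mac}.
There are reasons to expect difficulty.
Some monomial symmetric polynomials are hard to compute exactly \cite{CLS}.
Moreover stochastic vertex weights are of ferroelectric type, and on general graphs
the ferroelectric six-vertex model is hard even to approximate \cite{CLL}.

Our results hold for all $0\le t<1$ and $z_{1}, \ldots , z_{k}>0$.
Extend $h_{\vec z}$ symmetrically to $\mathbb{Z}^{k}$.
We prove first that
\begin{align*}
\sum_{1\le x_{1}, \ldots , x_{k}\le M}h_{\vec z}(\vec x)\, w_{x_{1}}\cdots w_{x_{k}}
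\end{align*}
is a Lorentzian polynomial in the sense of Br\"and\'en and Huh \cite{BH}.
Thus the eigenfunctions obey the Alexandrov--Fenchel inequality, as mixed volumes do.
We prove next that $h_{\vec z}(\vec x)$ has a fully polynomial randomized approximation scheme.
We also give such schemes for all skew Hall--Littlewood and $q$-Whittaker polynomials
at positive arguments, and for the probability, however small, that
$q$-TASEP with step initial data is in a given configuration at a given time.

The proof has three parts.
The central one is Theorem \ref{thm:oscillator}, which says that the matrix elements of
ordered products of operators of a single $q$-deformed boson form a Lorentzian polynomial.
The $L$-operator of the $q$-Boson system is not among the operators allowed there.
In the second part we therefore rewrite the eigenfunction as the partition function of
another lattice model, whose operators are allowed.
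This step is a variant of the known relation between stochastic vertex models and
Macdonald processes \cite{BC, BBW}, and it uses the description of
Hall--Littlewood polynomials by $q$-deformed bosons \cite{Ts}.
The third part is an algorithm which sums the coefficients of a Lorentzian polynomial
over the transversals of a partition.

When all the coefficients are $0$ or $1$, such an algorithm is given by the recent
theorem on counting common bases of two matroids, due to OpenAI \cite{O} and
to Chen and Liu \cite{CL}.
We need arbitrary coefficients.
The weighted statement may well be contained in those works,
and we claim no originality for it or for the use of the Lorentzian property in this context.
We include a complete proof, which takes its state space and its annealing from \cite{JSV}.
Other related results are the approximate counting of the bases of one matroid \cite{ALOV},
the sampling of maximal chains in modular lattices \cite{LLO},
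the sampling of Harish-Chandra--Itzykson--Zuber densities \cite{LMV},
and the Lorentzian property of normalized Schur polynomials \cite{HMMS}.
The last one concerns the variables $z_{i}$ and not the positions of the particles.

Our results are for one species of particles.
We have not been able to extend them to the multi-species eigenfunctions of \cite{T},
or to transition probabilities from arbitrary initial data.

The contents are as follows.
Section \ref{sec:q-Boson} recalls the operator formula for the eigenfunctions, and
Section \ref{sec:Lorentzian} collects facts on Lorentzian polynomials.
In Section \ref{sec:network} we define networks of $q$-deformed bosons and
prove their Lorentzian property.
Section \ref{sec:transversal} treats sums over transversals.
The main theorem is stated and proved in Section \ref{sec:main}.

We fix $0\le t<1$ and use the notation $[m]=(1-t^{m})/(1-t)$ and $[m]!=[1][2]\cdots[m]$.
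The symbol $\qb{m}{j}$ means $[m]!/([j]!\,[m-j]!)$ if $0\le j\le m$, and zero otherwise.
For a set $S$ we write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$.
An {\it approximation scheme} for a quantity $Z\ge 0$ is a randomized algorithm which,
given $\varepsilon \in (0,1)$, returns $\hat Z$ such that $|\hat Z-Z|\le \varepsilon Z$
with probability at least $3/4$, in time polynomial in $1/\varepsilon$ and the size of the input.
Rational parameters, including $t$, are part of the input and are written in binary.
Particle numbers, positions and partitions are written in unary.


\section{The $q$-Boson system and its eigenfunctions}\label{sec:q-Boson}

In the $q$-Boson system, a site of $\mathbb{Z}$ holding $m$ particles sends one of them
to its left neighbor at rate $[m]$.
The function \eqref{eq:def-h} is an eigenfunction of the backward generator
with eigenvalue $\sum_{i}z_{i}^{-1}$.
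It is defined by continuity when some of the $z_{i}$ coincide.

The $q$-deformed bosonic operators act on the Fock space with basis $|m\rangle$, $m\ge 0$, by
\begin{align*}
\beta^{*}|m\rangle=|m+1\rangle, \qquad
\beta|m\rangle=(1-t^{m})|m-1\rangle, \qquad
t^{N}|m\rangle=t^{m}|m\rangle.
\end{align*}
Take one copy of them at each site $s=1, \ldots , M$, and set
\begin{align*}
L^{(s)}(z)=\begin{pmatrix} 1+zt^{N_{s}} & \beta_{s}^{*} \\ z\beta_{s} & z \end{pmatrix}, \qquad
C(z)=\left(L^{(1)}(z)\cdots L^{(M)}(z)\right)_{10},
\end{align*}
where the rows and columns are labeled by $0$ and $1$.
The one-species case of the main theorem of \cite{T} (see also \cite{Bor}) states that,
for $M\ge x_{1}\ge \cdots \ge x_{k}\ge 1$,
\begin{align}
\langle \mathrm{vac}|\prod_{i=1}^{k}C(z_{i})\prod_{i=1}^{k}\beta_{x_{i}}^{*}|\mathrm{vac}\rangle=
(1-t)^{k}\prod_{i=1}^{k}(1+z_{i})^{M}\,h_{\vec z}(\vec x).
\label{eq:operator}
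\end{align}

For $z_{i}>0$ this has a well-known probabilistic meaning.
Consider the following chain on the sites $1, 2, \ldots$, started from the empty configuration.
In its $i$-th step put $p=z_{i}/(1+z_{i})$, let a new particle arrive at site $1$,
and visit the sites in increasing order.
A site at which a particle arrives passes it to the next site with probability $p$,
and otherwise keeps it.
A site with $m$ particles at which nothing arrives sends one particle to the next site
with probability $p(1-t^{m})$.

\begin{lem}\label{lem:chain}
Let $m_{s}=\#\{i \,|\, x_{i}=s\}$.
After $k$ steps the chain is in the configuration $\vec x$ with probability
$h_{\vec z}(\vec x)/(\prod_{i}z_{i}\prod_{s}[m_{s}]!)$.
\end{lem}

\begin{proof}
Use the dual basis $(1-t)^{m}[m]!\,\langle m|$.
Acting on it from the right, $\beta$ adds a particle with weight $1$, and
$\beta^{*}$ removes one with weight $1-t^{m}$.
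With $G=\mathrm{diag}(1, z)$, the entries of $(1+z)^{-1}G^{-1}L^{(s)}(z)G$
are then the probabilities above.
Hence $z^{-1}(1+z)^{-M}C(z)$ performs one step, restricted to the event that
no particle leaves $[1, M]$. Now apply \eqref{eq:operator}.
\end{proof}


\section{Lorentzian polynomials}\label{sec:Lorentzian}

We call a real quadratic form {\it hyperbolic} if it has at most one positive eigenvalue.
This property is kept under linear substitutions, under limits, and under
subtraction of a positive semidefinite form.
If $Q$ is hyperbolic and $Q(u)>0$, then $Q\le 0$ on the $Q$-orthogonal complement of $u$.

\begin{defn}\cite{BH}
A homogeneous polynomial $F$ of degree $d$ with non-negative coefficients is {\it Lorentzian}
if the following two conditions hold.
\begin{enumerate}
\item If $w^{\alpha}$ and $w^{\alpha'}$ occur in $F$ and $\alpha_{a}>\alpha'_{a}$,
then there is $b$ such that $\alpha_{b}<\alpha'_{b}$ and $w^{\alpha}w_{b}/w_{a}$ occurs in $F$.
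\item The quadratic form $\partial^{\alpha}F$ is hyperbolic whenever $|\alpha|=d-2$.
\end{enumerate}
\end{defn}

A function $f$ on the $n$-element subsets of a finite set is called Lorentzian
if the multi-affine polynomial $\sum_{S}f(S)w^{S}$ is.
By (1), the sets with $f(S)>0$ are then the bases of a matroid, the {\it support} of $f$.
We use the following results of \cite{BH}.

\begin{enumerate}
\item[(L1)] Lorentzian polynomials are closed under products,
under linear substitutions with non-negative coefficients, and under the operators
$\sum_{a}c_{a}\partial_{a}$ with $c_{a}\ge 0$
(Theorem 2.10, Corollaries 2.11 and 2.32).
\item[(L2)] Suppose that a Lorentzian polynomial has degree at most $\kappa$ in a variable $w$.
It stays Lorentzian if every $w^{a}$ is replaced with
$e_{a}(w_{1}, \ldots , w_{\kappa})/\binom{\kappa}{a}$, where
$e_{a}$ is the elementary symmetric polynomial in new variables (Proposition 3.1).
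This is called polarization.
\item[(L3)] A Lorentzian function on $n$-element sets is a limit of everywhere positive ones.
Indeed, approximate by strictly Lorentzian polynomials (Theorem 2.25) and
delete the monomials which are not square-free.
On the remaining variables the deletion only lowers the diagonal entries of the forms in (2).
\item[(L4)] If $f$ is Lorentzian, so is $f^{\theta}$ for $0\le \theta\le 1$,
where $f^{0}$ is the indicator function of the support
(Proposition 3.25; see also \cite{ALOV}).
\item[(L5)] If $\rk$ is the rank function of a matroid and $0<\delta\le 1$, then
$S\mapsto \delta^{\,n-\rk S}$ is Lorentzian on $n$-element sets (Theorem 4.10 and (L1)).
\end{enumerate}


\section{Networks of $q$-deformed bosons}\label{sec:network}

\subsection{One oscillator}

An {\it oscillator} consists of an initial and a final occupation number and
a finite sequence of vertices, each of type $A$ or $B$.
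A vertex has a capacity $\kappa\ge 1$, which equals $1$ for type $A$.
It has an incoming leg and an outgoing leg, which take values $i, j \in \{0, \ldots , \kappa\}$
respectively.
The vertex changes the occupation number from $m$ to $m+i-j$ and has the weight
\begin{align*}
\omega_{A}(m; i, j)=\begin{cases} 1-t^{m} & ((i, j)=(0, 1)) \\ 1 & (\text{otherwise}), \end{cases}
\qquad \omega_{B}(m; i, j)=\qb{m}{j}.
\end{align*}
In terms of operators, a vertex of type $A$ is $\beta$, $\beta^{*}$ or $1$,
and a vertex of type $B$ is $(\beta^{*})^{i}\beta^{j}/((1-t)^{j}[j]!)$.
A negative occupation number can be reached only through a vertex of weight zero.

We record the values of the legs by an exponent vector $\alpha$,
whose entry is $i$ on an incoming leg and $\kappa-j$ on an outgoing leg.
Let $W(\alpha)$ be the product of the vertex weights, starting from the initial occupation number.
We put $W(\alpha)=0$ if the last occupation number is not the prescribed one,
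or if an entry of $\alpha$ exceeds its capacity.
Raising any entry of $\alpha$ by one raises the occupation number by one
after the corresponding vertex. Hence the polynomial
\begin{align*}
F(w)=\sum_{\alpha}W(\alpha)\frac{w^{\alpha}}{\alpha!}
\end{align*}
is homogeneous.

\begin{thm}\label{thm:oscillator}
For every oscillator the polynomial $F$ is Lorentzian.
\end{thm}

\begin{proof}
Order the legs vertex by vertex, with the outgoing leg of each vertex first.
The weight $W(\alpha)$ is positive exactly when $\alpha$ respects the capacities,
$|\alpha|$ has the right value, and certain initial sums of $\alpha$ satisfy lower bounds.
These bounds say that the occupation number is non-negative after each vertex of type $A$,
and that $j\le m$ at each vertex of type $B$.
Let $\alpha, \alpha'$ have positive weight and $\alpha_{a}>\alpha'_{a}$.
If $\alpha_{b}<\alpha'_{b}$ for some $b<a$, then moving a unit of $\alpha$ from $a$ to $b$
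lowers no initial sum.
Otherwise take the first $b>a$ with $\alpha_{b}<\alpha'_{b}$.
The initial sums of $\alpha$ ending in $[a, b)$ strictly exceed those of $\alpha'$,
so the move is again allowed. This proves condition (1).

For condition (2) fix $\alpha$ with $|\alpha|=\deg F-2$, respecting the capacities.
We have $\partial^{\alpha}F=\sum_{|\gamma|=2}W(\alpha+\gamma)w^{\gamma}/\gamma!$.
We build this form by going through the vertices,
treating a vertex of type $B$ as its outgoing leg followed by its incoming leg.
At a given stage let $W'$ be the product of the weights met so far,
and let $m \in \mathbb{Z}$ be the occupation number which $\alpha$ gives. Put
\begin{align*}
c_{e}=\sum_{|\gamma|=e}W'(\alpha+\gamma)\frac{w^{\gamma}}{\gamma!} \quad (e=0, 1, 2), \qquad
Q(w, s)=c_{2}+c_{1}s+\frac{c_{0}}{2}s^{2},
\end{align*}
where $\gamma$ is supported on the legs met so far.
The terms of $c_{e}$ have occupation number $m+e$, so $c_{e}=0$ if $m+e<0$.
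Initially $Q=s^{2}/2$, and at the end $Q(w, 0)=\partial^{\alpha}F$.
It is enough to show that each step takes a hyperbolic $Q$ to a hyperbolic $Q'$.

Consider an incoming leg of type $B$, with variable $v$.
According to the capacity which remains, $Q'$ is $Q(w, s+v)$, or
$Q(w, s+v)-c_{0}v^{2}/2$, or $Q(w, s)$. All three are hyperbolic.
A vertex of type $A$ at which $\alpha$ gives $(i, j)=(0, 0)$ or $(1, 1)$ yields the second form,
and $(i, j)=(1, 0)$ yields the third.

Two steps remain.
In both we have $Q'=\lambda c_{2}+c_{1}\ell+c_{0}r$,
where $\lambda\ge 0$ is a number, and $\ell$ and $r$ are a linear and a quadratic form
in $s$ and the new variables.
If $c_{0}=0$, then $Q'$ is either $\lambda Q(w, \ell/\lambda)$ or a product of two linear forms,
so it is hyperbolic.
Assume that $c_{0}>0$. Then $m\ge 0$.
Put $\xi=c_{1}/c_{0}$.
The vector $(w, -\xi)$ is $Q$-orthogonal to $(0, 1)$, and therefore
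\begin{align}
c_{2}\le c_{0}\xi^{2}/2.
\label{eq:Newton}
\end{align}

{\it A vertex of type $A$ with $(i, j)=(0, 1)$.}
Let $v_{1}, v_{2}$ be its two variables and $v=v_{1}+v_{2}$. Then
\begin{align*}
Q'=(1-t^{m+2})c_{2}+c_{1}\left(v+(1-t^{m+1})s\right)+
c_{0}\Bigl(v_{1}v_{2}+vs+\frac{1-t^{m}}{2}s^{2}\Bigr).
\end{align*}
By \eqref{eq:Newton} and $v_{1}v_{2}\le v^{2}/2$ we get
\begin{align*}
Q'\le \frac{c_{0}}{2}\left\{(\xi+v+s)^{2}-t^{m}(t\xi+s)^{2}\right\},
\end{align*}
so $Q'$ is hyperbolic.

{\it An outgoing leg of type $B$ with value $j$ and variable $v$.}
Raising its exponent lowers $j$.
Hence \eqref{eq:Newton} gives $Q'\le c_{0}G/2$, where
\begin{align*}
G&=\qb{m+2}{j}\xi^{2}+\qb{m}{j-2}v^{2}+\qb{m}{j}s^{2} \\
&\quad {}+2\qb{m+1}{j-1}\xi v+2\qb{m+1}{j}\xi s+2\qb{m}{j-1}vs.
\end{align*}
We check that $G$ is hyperbolic.
It equals $(\xi+s)^{2}$ for $j=0$, it equals $(\xi+v)^{2}$ for $j=m+2$,
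and it vanishes for $j>m+2$.
For $j=m+1$, its restriction to the plane $\xi+v=0$ is
$([m+2]-2[m+1]+[m])\xi^{2}\le 0$.
Finally let $1\le j\le m$ and $d=m-j$. Complete the square in $s$ and use
\begin{align*}
[m+1][d+2]-[m+2][d+1]&=t^{d+1}[j], \qquad [d+2]-[d+1]=t^{d+1}, \\
[j][d+2]-[j-1][d+1]&=t^{d+1}[m+1]+(1-t)t^{j-1}[d+1][d+2].
\end{align*}
The result is
\begin{align*}
\qb{m}{j}^{-1}G=\left(s+\frac{[m+1]\xi+[j]v}{[d+1]}\right)^{2}
-\frac{t^{d+1}[j][m+1]}{[d+1]^{2}[d+2]}(\xi+v)^{2}
-\frac{(1-t)t^{j-1}[j]}{[d+1]}v^{2}.
\end{align*}
This form has a single positive square, and the proof is complete.
\end{proof}

\subsection{Networks}

A {\it network} is a finite family of oscillators together with a set of disjoint edges.
An edge $e$ joins an incoming leg and an outgoing leg of the same capacity $\kappa_{e}$,
and it carries a parameter $y_{e}>0$.
The other legs are called external.
No planarity or homogeneity is assumed.
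A configuration assigns values to all legs, in such a way that
the two legs of each edge $e$ have the same value $i_{e}$.
Its weight is $\prod W\cdot\prod_{e}y_{e}^{i_{e}}$, the first product being over the oscillators.
The partition function $Z(\alpha)$ is the total weight of the configurations
whose external legs have the exponent vector $\alpha$.

Given disjoint pairs $E_{l}=\{a_{l}, b_{l}\}$, a {\it transversal} is a set
which consists of exactly one element of each pair.

\begin{prop}\label{prop:network}
(1) Fix the values of some of the external legs.
Then $\sum_{\alpha}Z(\alpha)w^{\alpha}/\alpha!$, where $w^{\alpha}/\alpha!$ involves
only the other external legs, is Lorentzian.

(2) Fix the values of all external legs, and put $n=\sum_{e}\kappa_{e}$.
Then there are $n$ pairs and a Lorentzian function $f$ on subsets of their union such that
\begin{align*}
Z=\prod_{e}\kappa_{e}!\,\sum_{S:\,\mathrm{transversal}}f(S).
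\end{align*}
The values of $f$ and the rank function of its support can be computed in polynomial time.
A transversal chosen with probability proportional to $f$ determines
a configuration with probability proportional to its weight.
\end{prop}

\begin{proof}
The product of the polynomials of all oscillators is Lorentzian by
Theorem \ref{thm:oscillator} and (L1).
To fix the exponent of an external leg at $a$, differentiate $a$ times in its variable and
then set the variable to zero.
For each edge $e$, multiply the variable of its incoming leg by $y_{e}$,
and polarize the variables of both legs into $\kappa_{e}$ copies.
Pair the $l$-th copy on the incoming leg with the $l$-th copy on the outgoing leg.
The polynomial is still Lorentzian, by (L1) and (L2).

Polarization turns $w^{a}/a!$ into $e_{a}\cdot(\kappa-a)!/\kappa!$.
A transversal of the pairs of $e$ contains $i$ incoming and $\kappa_{e}-i$ outgoing copies
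for some $i$, so the two legs have the same value $i$.
For given $i$ these transversals contribute the factor
\begin{align*}
\binom{\kappa_{e}}{i}\frac{(\kappa_{e}-i)!}{\kappa_{e}!}\frac{i!}{\kappa_{e}!}=\frac{1}{\kappa_{e}!}.
\end{align*}
This gives the formula in (2) and the last assertion.
To sum over the transversals we apply $\prod_{l}(\partial_{a_{l}}+\partial_{b_{l}})$
and set the paired variables to zero. Hence (1) follows from (L1).

The value $f(S)$ is an explicit product.
Suppose that a set contains $n_{\ell}$ copies of each leg $\ell$.
Its rank is the sum, over the oscillators, of the maximum of $\sum_{\ell}\min(n_{\ell}, \alpha_{\ell})$
over those $\alpha$ of positive weight which have the prescribed external values.
Each maximum is found by dynamic programming in the occupation number.
\end{proof}


\section{Sums over transversals}\label{sec:transversal}

In this section $E_{1}, \ldots , E_{n}$ are disjoint pairs, and
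$f$ is a Lorentzian function on the $n$-element subsets of their union.
Let $Z_{0}$ be the sum of $f$ over the transversals.
If $Z_{0}>0$, let $\mu=f/Z_{0}$ be the corresponding probability measure on the transversals.

\begin{thm}\label{thm:transversal}
Suppose that the non-zero values of $f$ lie in $[e^{-B}, e^{B}]$, and that
$f$ and the rank function of its support are given by oracles.
Then $Z_{0}$ has an approximation scheme running in time polynomial in $n$, $B$ and $1/\varepsilon$.
If $Z_{0}>0$, one can also sample from $\mu$ within total variation distance $\varepsilon$
in polynomial time.
\end{thm}

\subsection{A flow inequality}

In this subsection we take a set $X$ disjoint from $p$ pairs $E_{1}, \ldots , E_{p}$,
and a Lorentzian function $\phi$ on the $(p+1)$-element subsets of $X\cup E_{1}\cup \cdots \cup E_{p}$.
The letter $T$ runs over the transversals of the $p$ pairs, and $\gamma$ is any real function of $T$.
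For $v, v' \in \mathbb{R}^{X}$ and $1\le l\le p$ put $\phi(T; v)=\sum_{e \in X}v_{e}\phi(T+e)$ and
\begin{align*}
H_{l}(v, v')&=\sum_{U}\sum_{e\not=e'}v_{e}v'_{e'}\phi(U+e+e'), \\
D_{l}&=\sum_{U}\phi(U\cup E_{l})\left(\gamma(U+a_{l})-\gamma(U+b_{l})\right)^{2},
\end{align*}
where $U$ runs over the transversals of the pairs other than $E_{l}$.

\begin{lem}\label{lem:flow}
Suppose that $\phi$ is everywhere positive and $\sum_{T}\phi(T; v)=0$.
Then $\Phi_{l}=-H_{l}(v, v)$ is non-negative for every $l$, and
\begin{align*}
\Bigl|\sum_{T}\phi(T; v)\gamma(T)\Bigr|\le \sum_{l=1}^{p}\sqrt{\Phi_{l}D_{l}/2}.
\end{align*}
\end{lem}

\begin{proof}
We use induction on $p$. For $p=0$ both sides vanish.
Let $p\ge 1$, let $U$ run over the transversals of $E_{2}, \ldots , E_{p}$, and put
\begin{align*}
Y=\sum_{U}\phi(U\cup E_{1}), \qquad
c=\frac{1}{Y}\sum_{U}\phi(U+a_{1}; v)=-\frac{1}{Y}\sum_{U}\phi(U+b_{1}; v).
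\end{align*}
We identify elements with unit vectors.
The formula for $H_{1}$ defines a bilinear form on $\mathbb{R}^{X\cup E_{1}}$,
which is hyperbolic by (L1).
The vector $a_{1}+b_{1}$ has square $2Y>0$ and is orthogonal to $v+c(a_{1}-b_{1})$.
The latter has square $-\Phi_{1}+2c^{2}Y$. Hence $c^{2}Y\le \Phi_{1}/2$.

Define $\phi'=\phi(\,\cdot+a_{1})$ with $X'=X+b_{1}$ and $v'=v-cb_{1}$.
Define also $\phi''=\phi(\,\cdot+b_{1})$ with $X''=X+a_{1}$ and $v''=v+ca_{1}$.
By the choice of $c$, both satisfy the hypothesis for the pairs $E_{2}, \ldots , E_{p}$.
Moreover
\begin{align*}
\sum_{T}\phi(T; v)\gamma(T)&=\sum_{U}\phi'(U; v')\gamma(U+a_{1})+\sum_{U}\phi''(U; v'')\gamma(U+b_{1}) \\
&\quad {}+c\sum_{U}\phi(U\cup E_{1})\left(\gamma(U+a_{1})-\gamma(U+b_{1})\right).
\end{align*}
The last term is at most $\sqrt{c^{2}YD_{1}}\le \sqrt{\Phi_{1}D_{1}/2}$ in absolute value.

For $l\ge 2$ we have $D'_{l}+D''_{l}=D_{l}$.
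We also have $\Phi'_{l}+\Phi''_{l}=\Phi_{l}$.
Indeed, there are no terms in $c^{2}$, because an element cannot be added twice.
The terms linear in $c$ are sums over the same sets, which contain both $a_{1}$ and $b_{1}$,
and they have opposite signs.
The induction hypothesis and the inequality
$\sqrt{\Phi'_{l}D'_{l}}+\sqrt{\Phi''_{l}D''_{l}}\le \sqrt{\Phi_{l}D_{l}}$ finish the proof.
\end{proof}

For $x \in \mathbb{R}_{\ge 0}^{X}$ put $Z_{x}=\sum_{T}\phi(T; x)$ and
$\gamma_{x}=Z_{x}^{-1}\sum_{T}\phi(T; x)\gamma(T)$.

\begin{cor}\label{cor:flow}
For every Lorentzian $\phi$ and all $x, y \in \mathbb{R}_{\ge 0}^{X}$ with $Z_{x}, Z_{y}>0$,
\begin{align*}
(\gamma_{x}-\gamma_{y})^{2}\le \frac{p}{Z_{x}Z_{y}}\sum_{l=1}^{p}H_{l}(x, y)D_{l}.
\end{align*}
\end{cor}

\begin{proof}
By (L3) we may assume that $\phi$ is positive.
Apply the lemma to $v=x/Z_{x}-y/Z_{y}$, for which $\Phi_{l}\le 2H_{l}(x, y)/(Z_{x}Z_{y})$.
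\end{proof}

\subsection{The Markov chain}

We return to $f$. For the estimates of this subsection we normalize it so that $Z_{0}=1$.
Let $\Omega_{0}$ be the family of transversals with $f>0$.
For $i\not=j$, let $\Omega_{ij}$ be the family of sets with $f>0$ which
miss $E_{i}$, contain $E_{j}$, and have one element in every other pair.
We call these families {\it classes}, and we write $Z_{c}$ for the sum of $f$ over a class $\Omega_{c}$.
Empty classes are omitted from all sums below.

\begin{lem}\label{lem:triangle}
For distinct $i, j, l$ we have $Z_{ij}Z_{ji}\le 1/4$ and $Z_{il}Z_{lj}\le Z_{ij}$.
\end{lem}

\begin{proof}
Sum over the transversals of all pairs except $E_{i}, E_{j}$,
and identify the two variables within each of these two pairs.
By (L1) the resulting form $Z_{ji}w_{i}^{2}+w_{i}w_{j}+Z_{ij}w_{j}^{2}$ is hyperbolic.
This gives the first inequality.
Now keep the three pairs $E_{i}, E_{j}, E_{l}$ in the same way and differentiate in $w_{j}$.
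We get a hyperbolic form with Hessian
\begin{align*}
\begin{pmatrix} 2Z_{li} & 2Z_{lj} & 1 \\ 2Z_{lj} & 0 & 2Z_{ij} \\ 1 & 2Z_{ij} & 2Z_{il} \end{pmatrix}.
\end{align*}
Its determinant $8(Z_{lj}Z_{ij}-Z_{il}Z_{lj}^{2}-Z_{li}Z_{ij}^{2})$ is non-negative,
which gives the second.
\end{proof}

Let $\Omega$ be the union of the classes.
Suppose that we are given numbers $\omega_{c}$ with $\omega_{0}=1$ and
\begin{align}
1/4\le \omega_{c}Z_{c}/Z_{0}\le 4 \quad \text{for every non-empty class}.
\label{eq:good}
\end{align}
Let $\pi$ be the probability measure on $\Omega$ which is proportional to $\omega_{c}f$ on $\Omega_{c}$.
There are at most $n^{2}$ classes, so each non-empty one has $\pi(\Omega_{c})\ge 1/(16n^{2})$.

Define a Markov chain $P$ on $\Omega$ as follows.
From $S$ remove a uniformly chosen element to get $T$, and then
choose $S' \in \Omega$ containing $T$ with probability proportional to $\pi(S')$.
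This chain is reversible for $\pi$ and positive semidefinite.
For a function $g$ on $\Omega$, let $\gamma(T)$ be the $\pi$-average of $g$ over the sets containing $T$,
or zero if there is none. Put
\begin{align*}
\mathcal{D}_{c}=\sum_{S \in \Omega_{c}}f(S)\sum_{e \in S}\left(g(S)-\gamma(S-e)\right)^{2}, \qquad
\mathcal{D}=\sum_{c}\frac{\mathcal{D}_{c}}{Z_{c}}.
\end{align*}
The Dirichlet form $\mathcal{E}(g)=\langle g, (1-P)g\rangle_{\pi}$ is equal to
$\sum_{c}\omega_{c}\mathcal{D}_{c}/(n\sum_{c}\omega_{c}Z_{c})$.
Hence $\mathcal{D}\le 16n^{3}\mathcal{E}(g)$.

\begin{prop}\label{prop:Poincare}
Let $0\le g\le G$ and $K\ge 1$.
Denote by $g_{c}$ the $f$-average of $g$ over $\Omega_{c}$, and by $V$ the variance of $g$ under $\mu$.
Then
\begin{align*}
V\le 3nK\mathcal{D}+n^{2}G^{2}/K, \qquad (g_{c}-g_{0})^{2}\le 28n\mathcal{D}+4V.
\end{align*}
\end{prop}

\begin{proof}
Reveal the pairs one after another.
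For a transversal $\sigma$ of $E_{1}, \ldots , E_{i-1}$,
a superscript $\sigma$ restricts a sum to the sets containing $\sigma$.
Let $Z_{a}$ and $g_{a}$ be the mass and the average of $g$
on the transversals containing $\sigma+a_{i}$, and define $Z_{b}$ and $g_{b}$ likewise. Then
\begin{align}
V=\sum_{i=1}^{n}\sum_{\sigma}\frac{Z_{a}Z_{b}}{Z_{0}^{\sigma}}(g_{a}-g_{b})^{2},
\label{eq:variance}
\end{align}
where terms with $Z_{a}Z_{b}=0$ are omitted.
Apply Corollary \ref{cor:flow} to $\phi=f(\sigma\cup\cdot\,)$ and $\gamma(\sigma\cup\cdot\,)$,
with $X=E_{i}$, $x=a_{i}$, $y=b_{i}$ and the pairs $E_{l}$, $l>i$.
Here $H_{l}(x, y)=Z_{li}^{\sigma}$ and $D_{l}\le 2\mathcal{D}_{il}^{\sigma}$.
By Jensen's inequality $(g_{a}-\gamma_{x})^{2}\le d_{a}/Z_{a}$, where
$d_{a}$ is the sum of $f(S)(g(S)-\gamma(S-a_{i}))^{2}$ over the transversals $S\supset \sigma+a_{i}$.
The same holds for $b$.
So the term of \eqref{eq:variance} indexed by $(i, \sigma)$ is at most
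\begin{align*}
3(d_{a}+d_{b})+6n\sum_{l>i}\frac{Z_{li}^{\sigma}}{Z_{0}^{\sigma}}\mathcal{D}_{il}^{\sigma}.
\end{align*}
Call $\sigma$ good if $Z_{li}^{\sigma}\le KZ_{li}Z_{0}^{\sigma}$ for all $l>i$.
The sum of $d_{a}+d_{b}$ over all $(i, \sigma)$ is at most $\mathcal{D}_{0}$,
and $Z_{li}\le 1/(4Z_{il})$ by Lemma \ref{lem:triangle}.
Hence the good terms contribute at most $3nK\mathcal{D}$.
Since $\sum_{\sigma}Z_{li}^{\sigma}=Z_{li}$, Markov's inequality shows that,
for each $i$, the other $\sigma$ have total mass at most $n/K$.
They contribute at most $n^{2}G^{2}/K$ in all. This proves the first bound.

Next let $\Omega_{ij}$ be non-empty.
By symmetry we may assume that $\mu(a_{j} \in S)\ge 1/2$.
Apply Corollary \ref{cor:flow} to $\phi=f(\,\cdot+a_{j})$ and $\gamma(\,\cdot+a_{j})$,
with $X=E_{i}+b_{j}$, $x=b_{j}$, $y=a_{i}+b_{i}$ and the pairs $E_{l}$, $l\not=i, j$.
Now $Z_{x}=Z_{ij}$, $Z_{y}\ge 1/2$, $H_{l}(x, y)=Z_{lj}$ and $D_{l}\le 2\mathcal{D}_{il}$.
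Lemma \ref{lem:triangle} gives
\begin{align*}
(\gamma_{x}-\gamma_{y})^{2}\le 4n\sum_{l}\frac{Z_{lj}}{Z_{ij}}\mathcal{D}_{il}\le 4n\mathcal{D}.
\end{align*}
Let $\bar g$ be the $\mu$-average of $g$ conditioned on $a_{j} \in S$.
By Jensen's inequality $(g_{ij}-\gamma_{x})^{2}\le \mathcal{D}$ and
$(\gamma_{y}-\bar g)^{2}\le 2\mathcal{D}$.
Also $(\bar g-g_{0})^{2}\le V$, because the conditioning event has probability at least $1/2$.
These four estimates imply the second bound.
\end{proof}

\begin{cor}\label{cor:mixing}
Assume \eqref{eq:good}, and let $0<\eta<1$.
Start from a random transversal whose law is at most $2\mu$.
With a number of steps of $P$ which is polynomial in $n/\eta$, one can produce
\begin{enumerate}
\item a state which lies in each $\Omega_{c}$ with probability between
$(1-\eta)\pi(\Omega_{c})$ and $(1+\eta)\pi(\Omega_{c})$;
\item a transversal whose law is within total variation distance $\eta$ of $\mu$.
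\end{enumerate}
\end{cor}

\begin{proof}
(1) The density $g$ with respect to $\pi$ after $s$ steps satisfies $0\le g\le G=32n^{2}$.
It also satisfies $\mathcal{E}(g)\le G^{2}/s$, since $(1-\lambda)\lambda^{2s}\le 1/s$ on $[0, 1]$.
Take $K=\sqrt{s}$ in Proposition \ref{prop:Poincare}.
Then every $(g_{c}-g_{0})^{2}$ is at most a polynomial in $n$ divided by $\sqrt{s}$.
Since $\sum_{c}\pi(\Omega_{c})g_{c}=1$, all $g_{c}$ are within $\eta$ of $1$
for a polynomial value of $s$.

(2) Let $P_{0}$ be the chain of successive returns to $\Omega_{0}$, which is reversible for $\mu$.
The Dirichlet form of a function on $\Omega_{0}$ under $P_{0}$ is $\pi(\Omega_{0})^{-1}$ times
the minimum of $\mathcal{E}$ over its extensions to $\Omega$.
The minimum is attained by a harmonic extension, which obeys the same bounds as the function.
Comparison with the extension by zero shows that $P_{0}$ is positive semidefinite.
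Thus the density after $s$ returns has an extension $g$ with $0\le g\le 2$ and $\mathcal{E}(g)\le 4/s$.
By Proposition \ref{prop:Poincare}, its law is within $\eta/2$ of $\mu$ for a polynomial value of $s$.
By Kac's formula, $s$ returns take at most $2s/\pi(\Omega_{0})\le 32n^{2}s$ steps on average.
We stop after $64n^{2}s/\eta$ steps and then return the initial state,
which adds at most $\eta/2$ to the error.
\end{proof}

\subsection{Annealing}

\begin{proof}[Proof of Theorem \ref{thm:transversal}]
The matroid intersection algorithm \cite{Ed} decides whether $Z_{0}=0$,
and otherwise it finds a transversal $S_{*}$ with $f(S_{*})>0$. Assume that $Z_{0}>0$.
Let $\eta>0$ be a small number, to be chosen below.
We pass from the constant function $1$ to $f$ through a sequence
$f_{0}, \ldots , f_{L}$ of functions, all Lorentzian by (L4) and (L5).
\begin{itemize}
\item First take $\delta^{\,n-\rk S}$, where $\delta$ decreases from $1$ by factors $e^{-1/(10n)}$
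until $\delta\le 4^{-n}\eta$.
\item Then pass to the indicator function $f^{0}$ of the support.
\item Finally take $f^{\theta}$, where $\theta$ increases from $0$ to $1$
in steps of at most $1/(10B)$.
\end{itemize}
The length $L$ is polynomial in $n$, $B$ and $\log(1/\eta)$.
Write $\mu_{l}$ for the measure on transversals defined by $f_{l}$.
In the first and third parts, consecutive functions have the same support,
and their ratio lies in $[e^{-1/10}, e^{1/10}]$. In particular $\mu_{l}\le 2\mu_{l+1}$.
In the middle step the total mass which is removed is at most $\eta$.
So the mass of each class which remains non-empty changes by a factor of at most $1+\eta$,
and $\mu_{l}$ is within $\eta$ of $\mu_{l+1}$ in total variation.

We compute successively numbers $\omega_{c}^{(l)}$ such that
$\omega_{c}^{(l)}Z_{c}/Z_{0} \in [1/2, 2]$ for $f_{l}$.
For $f_{0}=1$ we have $Z_{0}=2^{n}$ and $Z_{ij}=2^{n-2}$, and we can sample from $\mu_{0}$ exactly.
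Suppose that $\omega^{(0)}, \ldots , \omega^{(l)}$ are known.
For each $r\le l$ the numbers $\omega^{(r)}$ satisfy \eqref{eq:good} for $f_{r+1}$.
So we can take a fresh sample from $\mu_{0}$ and carry it through the sequence up to $f_{l+1}$,
using Corollary \ref{cor:mixing} (2) at each step.
In the middle step we only replace the sample with $S_{*}$ if it is not in the support.
The errors add up, and we obtain independent samples within $(l+1)\eta$ of $\mu_{l+1}$.

Feed these samples into Corollary \ref{cor:mixing} (1).
Since non-empty classes have probability at least $1/(16n^{2})$,
polynomially many samples give estimates $\hat\pi_{c}$ of all $\pi(\Omega_{c})$ for $f_{l+1}$
with relative error at most $1/10$, except with probability $\varepsilon/(20L)$.
Put $\omega_{c}^{(l+1)}=\omega_{c}^{(l)}\hat\pi_{0}/\hat\pi_{c}$ whenever $\hat\pi_{c}>0$,
and leave the other numbers unchanged.
The new numbers have the required property for $f_{l+1}$.

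Apart from the middle step, $Z_{0}(f_{l+1})/Z_{0}(f_{l})$ is the $\mu_{l}$-average of $f_{l+1}/f_{l}$.
By Hoeffding's inequality, polynomially many samples give it
with relative error $\varepsilon/(4L)$, except with probability $\varepsilon/(20L)$.
We return $2^{n}$ times the product of these estimates.
The total number of samples is polynomial in $n$, $L$ and $1/\varepsilon$.
Hence we can choose $\eta$, with $1/\eta$ polynomial in $n$, $B$ and $1/\varepsilon$,
so that the total variation errors of all samples, and the error of the middle step,
add up to at most $\varepsilon/20$.
Rounding the transition probabilities to polynomially many digits causes a negligible further error.
This gives the approximation scheme, and a sample carried up to $f_{L}=f$ gives the sampler.
\end{proof}

\begin{cor}\label{cor:network}
The partition function of a network with fixed external values has an approximation scheme.
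If it is positive, a configuration can be sampled in proportion to its weight,
within total variation distance $\varepsilon$, in polynomial time.
Here capacities and occupation numbers are written in unary.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:network} (2) and Theorem \ref{thm:transversal}.
If the degree of $f$ is not $n$, the partition function is zero.
A non-zero value of $f$ is a product of polynomially many factors $1-t^{m}$, $y_{e}$ and factorials,
and of their inverses. So $B$ is polynomial in the size of the input.
\end{proof}


\section{Main theorem and its proof}\label{sec:main}

\subsection{Main theorem}

We follow the notation of \cite{Mac}.
Thus $P_{\lambda/\mu}(\vec y; t)$ and $Q_{\lambda/\mu}(\vec y; t)$ are
the skew Hall--Littlewood polynomials, and the Macdonald polynomial
$P_{\lambda/\mu}(\vec y; t, 0)$ is the skew $q$-Whittaker polynomial with parameter $t$.

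\begin{thm}\label{thm:main}
Let $0\le t<1$ and $z_{1}, \ldots , z_{k}>0$, and extend $h_{\vec z}$ symmetrically to $\mathbb{Z}^{k}$.
\begin{enumerate}
\item For every $M\ge 1$ the polynomial
$\sum_{\vec x \in \{1, \ldots , M\}^{k}}h_{\vec z}(\vec x)w_{x_{1}}\cdots w_{x_{k}}$ is Lorentzian.
In particular
\begin{align*}
h_{\vec z}(a, b, x_{3}, \ldots , x_{k})^{2}\ge
h_{\vec z}(a, a, x_{3}, \ldots , x_{k})\,h_{\vec z}(b, b, x_{3}, \ldots , x_{k}).
\end{align*}
\item The value $h_{\vec z}(\vec x)$, for $\vec x \in \{1, \ldots , M\}^{k}$, has an approximation scheme.
Its running time is polynomial in $k$, $M$, $1/\varepsilon$ and the bit lengths of $t$ and $\vec z$.
\item For partitions $\mu\subset\lambda$ and positive $\vec y=(y_{1}, \ldots , y_{n})$,
the values $P_{\lambda/\mu}(\vec y; t)$, $Q_{\lambda/\mu}(\vec y; t)$ and $P_{\lambda/\mu}(\vec y; t, 0)$
have approximation schemes.
Their running times are polynomial in $|\lambda|$, $n$, $1/\varepsilon$ and
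the bit lengths of $t$ and $\vec y$.
When the value is not zero, one can also sample a tableau of shape $\lambda/\mu$ in proportion to its weight,
within total variation distance $\varepsilon$, in polynomial time.
\end{enumerate}
\end{thm}

The theorem has a consequence for the process in continuous time.
Let site $1$ be an infinite reservoir which sends particles to site $2$ at rate $1$.
Let every site $s\ge 2$ be empty at time zero, and let it send a particle to $s+1$
at rate $1-t^{m}$ when it holds $m$ particles.
Up to a reflection and a change of the time unit, this is the $q$-Boson system with a source.
It is also the process of the gaps of $q$-TASEP with parameter $t$ and step initial data.
Denote by $\mathbb{P}_{\tau}(\zeta)$ the probability of the configuration
$\zeta=(\zeta_{2}, \zeta_{3}, \ldots)$ at time $\tau$.
The number of jumps needed to reach $\zeta$ is $D=\sum_{s}(s-1)\zeta_{s}$.

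\begin{cor}\label{cor:continuous}
The probability $\mathbb{P}_{\tau}(\zeta)$ has an approximation scheme whose running time is
polynomial in $D$, $\tau$, $1/(1-t)$, $1/\varepsilon$ and the bit lengths of $t$ and $\tau$.
\end{cor}

\begin{rem}
Theorem \ref{thm:oscillator} does not apply to the formula \eqref{eq:operator} itself.
The entry $1+zt^{N}$ of the $L$-operator gives the weights $1+zt^{m}$.
They are log-convex in $m$, while the proof of that theorem needs an inequality in the opposite direction.
We remove this entry by expanding the eigenfunction in Hall--Littlewood polynomials.
\end{rem}

\subsection{Rows of type $A$ and $B$}

Consider oscillators labeled $0, 1, \ldots , M$.
We identify their occupation numbers with the multiplicities $m_{i}(\lambda)$ of
a partition $\lambda$ with a given number $k$ of parts, zero parts included.
Put
\begin{align*}
\Sym_{k}[\varphi]=\sum_{\sigma \in \mathfrak{S}_{k}}
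\sigma\Bigl(\varphi(u_{1}, \ldots , u_{k})\prod_{i<j}\frac{u_{i}-tu_{j}}{u_{i}-u_{j}}\Bigr), \qquad
R_{\lambda}=\Sym_{k}[u^{\lambda}].
\end{align*}
By \cite[III.1--III.2]{Mac} we have $R_{\lambda}=v_{\lambda}P_{\lambda}$ and
$Q_{\lambda}=b_{\lambda}P_{\lambda}$, where
\begin{align*}
v_{\lambda}=\prod_{i\ge 0}[m_{i}(\lambda)]!, \qquad
b_{\lambda}=\prod_{i\ge 1}(1-t)^{m_{i}(\lambda)}[m_{i}(\lambda)]!.
\end{align*}

A {\it $B$-row with parameter $y$} consists of one vertex of type $B$ and capacity $k$ on each oscillator.
The outgoing leg of oscillator $i$ is joined to the incoming leg of oscillator $i+1$
by an edge with parameter $y$.
An {\it $A$-row with parameter $y$} consists of one vertex of type $A$ on each oscillator.
In it the outgoing leg of oscillator $i$ is joined to the incoming leg of oscillator $i-1$,
again with parameter $y$.
In both kinds of rows the external leg of oscillator $M$ has the value $0$.

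Suppose that a $B$-row moves $j_{i}$ particles from oscillator $i$ to $i+1$, and that
its external leg at oscillator $0$ has the value $0$.
It takes $\mu$ to a partition $\lambda$ such that $\lambda/\mu$ is a vertical strip,
with $j_{i-1}=\lambda'_{i}-\mu'_{i}$.
Since $m_{i}(\lambda)=m_{i}(\mu)-j_{i}+j_{i-1}$, the product of its vertex weights is
\begin{align}
\prod_{i\ge 0}\qb{m_{i}(\mu)}{j_{i}}=\frac{v_{\mu}}{v_{\lambda}}\psi'_{\lambda/\mu}, \qquad
\psi'_{\lambda/\mu}=\prod_{i\ge 1}\qb{\lambda'_{i}-\lambda'_{i+1}}{\lambda'_{i}-\mu'_{i}}.
\label{eq:B-row}
\end{align}
The Pieri rule \cite[III (3.2)]{Mac} states that
$e_{j}P_{\mu}=\sum_{\lambda}\psi'_{\lambda/\mu}P_{\lambda}$,
the sum being over the vertical strips $\lambda/\mu$ of size $j$.
Therefore a $B$-row with parameter $1$ represents multiplication by
$\Pi_{k}=\prod_{i=1}^{k}(1+u_{i})$ in the basis $R_{\lambda}$, as long as $\mu_{1}<M$.

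An $A$-row takes $\lambda$ to a partition $\mu$ such that $\lambda/\mu$ is a horizontal strip.
The edge leaving oscillator $i\ge 1$ has the value $\theta_{i}=\lambda'_{i}-\mu'_{i}$.
The edges and the oscillators $i\ge 1$ contribute the weight
\begin{align}
y^{|\lambda|-|\mu|}\prod_{i\ge 1:\ \theta_{i}=1,\ \theta_{i+1}=0}(1-t^{m_{i}(\lambda)})
=Q_{\lambda/\mu}(y; t),
\label{eq:A-row}
\end{align}
by \cite[III (5.8), (5.14)]{Mac}.
If the external leg at oscillator $0$ has the value $0$, this is the whole weight.
If it has the value $1$, the number of parts drops by one.
Oscillator $0$ then contributes $1-t^{m_{0}}$ when its occupation number falls from $m_{0}$ to $m_{0}-1$,
and $1$ when it does not change.
By the branching rule, $k$ rows of the latter kind, with parameters $u_{1}, \ldots , u_{k}$,
take $\lambda$ to the empty state with the total weight
\begin{align}
(1-t)^{m_{0}(\lambda)}[m_{0}(\lambda)]!\,Q_{\lambda}(u_{1}, \ldots , u_{k}; t)=(1-t)^{k}R_{\lambda}.
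\label{eq:A-rows}
\end{align}

\subsection{The eigenfunction as a partition function}

Set $u_{i}=1/z_{i}$.
Let $\mathcal{N}$ be the network on the oscillators $0, \ldots , M$,
all with initial and final occupation number $0$, which consists of
$M$ rows of type $B$ followed by $k$ rows of type $A$.
The $B$-rows have parameter $1$, and the external leg of the $s$-th one at oscillator $0$
has the value $m_{s}$.
The $A$-rows have parameters $u_{1}, \ldots , u_{k}$, and their external legs at oscillator $0$
have the value $1$.

\begin{prop}\label{prop:lift}
The partition function of $\mathcal{N}$ vanishes unless $\sum_{s}m_{s}=k$.
If $m_{s}=\#\{i \,|\, x_{i}=s\}$ for some $\vec x \in \{1, \ldots , M\}^{k}$, it is equal to
\begin{align*}
(1-t)^{k}\prod_{i=1}^{k}(1+u_{i})^{M}\,h_{\vec z}(\vec x).
\end{align*}
\end{prop}

\begin{proof}
The first assertion is the conservation of particles.
For the second, write \eqref{eq:def-h} in the variables $u_{i}$ and reverse the order of the indices.
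With $k_{s}=m_{1}+\cdots+m_{s}$ we find
\begin{align}
\prod_{i=1}^{k}(1+u_{i})^{M}\,h_{\vec z}(\vec x)=
\Sym_{k}\Bigl[\prod_{i=1}^{k}(1+u_{i})^{M-x_{k+1-i}}\Bigr]=
\Sym_{k}\left[\Pi_{k_{1}}\cdots \Pi_{k_{M-1}}\right].
\label{eq:shifted}
\end{align}

Suppose that $\varphi$ depends only on $u_{1}, \ldots , u_{l}$, and let $l'\ge l$.
The product of the factors $(u_{i}-tu_{j})/(u_{i}-u_{j})$ with $i<j$ and $l<j\le l'$
is invariant under $\mathfrak{S}_{l}$.
Hence $\Sym_{l'}[\varphi]$ is a linear function of $\Sym_{l}[\varphi]$.
So an expansion of $\Sym_{l}[\varphi]$ in the $R_{\lambda}$ gives that of $\Sym_{l'}[\varphi]$
when $l'-l$ zero parts are appended to each $\lambda$.
Also $\Sym_{l}[\varphi\,\Pi_{l}]=\Pi_{l}\Sym_{l}[\varphi]$.

The $s$-th $B$-row first multiplies by $\Pi_{k_{s-1}}$, by \eqref{eq:B-row},
and then appends $m_{s}$ zero parts.
By induction on $s$, the total weight of reaching $\lambda$ after $s$ rows is
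the coefficient of $R_{\lambda}$ in $\Sym_{k_{s}}[\Pi_{k_{1}}\cdots \Pi_{k_{s-1}}]$.
Take $s=M$, and use \eqref{eq:A-rows} and \eqref{eq:shifted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polynomial in (1) is equal to $k!\sum_{m}h_{\vec z}(\vec x)w^{m}/m!$,
where $\vec x$ is any vector with the multiplicities $m=(m_{1}, \ldots , m_{M})$.
Apply Proposition \ref{prop:network} (1) to $\mathcal{N}$, leaving the legs with the values $m_{s}$ free.
By Proposition \ref{prop:lift} the polynomial is Lorentzian.
After differentiation in $w_{x_{3}}, \ldots , w_{x_{k}}$, its Hessian has the entries
$k!\,h_{\vec z}(a, b, x_{3}, \ldots , x_{k})$.
This gives the inequality for positive coordinates.
The general case follows, because a common shift of all coordinates multiplies
$h_{\vec z}$ by a positive constant.

Part (2) follows from Proposition \ref{prop:lift} and Corollary \ref{cor:network}.

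For (3), let $k$ be the length of $\lambda$, complete $\mu$ with zeros to $k$ parts,
and give all external legs the value $0$.
By \eqref{eq:A-row}, the network of $n$ rows of type $A$ with parameters $y_{1}, \ldots , y_{n}$,
initial state $\lambda$ and final state $\mu$, has the partition function $Q_{\lambda/\mu}(\vec y; t)$.
Moreover $P_{\lambda/\mu}=(b_{\mu}/b_{\lambda})Q_{\lambda/\mu}$.
The numbers $\psi'_{\lambda/\mu}$ are the branching coefficients of
$P_{\lambda'/\mu'}(\vec y; t, 0)$ \cite[VI.6--VI.7]{Mac}.
So by \eqref{eq:B-row}, the network of $n$ rows of type $B$ from $\mu$ to $\lambda$
has the partition function $(v_{\mu}/v_{\lambda})P_{\lambda'/\mu'}(\vec y; t, 0)$.
In both cases the configurations of positive weight are the tableaux.
Now apply Corollary \ref{cor:network}.
\end{proof}

\subsection{Proof for continuous time}

\begin{proof}[Proof of Corollary \ref{cor:continuous}]
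Run the chain of Lemma \ref{lem:chain} for $k$ steps with $p=\tau/k$.
A particle arrives at site $1$ in every step, so this site acts as a reservoir.
Let $\mathbb{P}^{(k)}(\zeta)$ be the probability that the sites $s\ge 2$ end in the configuration $\zeta$.
By Lemma \ref{lem:chain} and Theorem \ref{thm:main} (2),
it has an approximation scheme whose running time is polynomial in $k$ and $D$.
Put $\Lambda=1+D+\tau$. It suffices to show that
\begin{align}
\mathbb{P}^{(k)}(\zeta)=\mathbb{P}_{\tau}(\zeta)\Bigl(1+O\Bigl(\frac{\Lambda^{4}}{(1-t)k}\Bigr)\Bigr)
\label{eq:discretization}
\end{align}
when $(1-t)k/\Lambda^{4}$ is large.
We write $\approx$ for equality up to a factor $1+O(\Lambda^{4}/k)$.

Fix a sequence of configurations $\zeta^{0}, \ldots , \zeta^{D}=\zeta$ leading from
the empty one by single jumps.
Let $\rho$ be the product of the rates of these jumps, and let
$r_{i}\le \Lambda$ be the total jump rate of $\zeta^{i}$.
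For a set $A\subset\{0, \ldots , D\}$ with $d+1$ elements put
\begin{align*}
J_{\tau}(A)=\frac{\tau^{d}}{d!}\,\mathbb{E}\exp\Bigl(-\tau\sum_{i \in A}\theta_{i}r_{i}\Bigr),
\end{align*}
where $(\theta_{i})_{i \in A}$ is uniform on the simplex.
The sequence contributes $\rho J$ to $\mathbb{P}_{\tau}(\zeta)$, where $J=J_{\tau}(\{0, \ldots , D\})$.

In the discrete chain, list the bond crossings made within each step from left to right.
A trajectory then determines such a sequence, together with the set
$I\subset\{1, \ldots , D-1\}$ of the indices of those configurations which occur only inside a step.
Let $A$ be the complement of $I$ in $\{0, \ldots , D\}$, so that $d=D-|I|$.
A step without a crossing from $\zeta^{i}$ has probability $\exp(-pr_{i}+O(\Lambda p^{2}))$.
The $k-d$ steps of this kind are distributed arbitrarily among the $\zeta^{i}$, $i \in A$.
Their total weight is therefore $\approx$ the complete symmetric polynomial of degree $k-d$
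in the $e^{-pr_{i}}$, which is
\begin{align*}
\binom{k}{d}\,\mathbb{E}\Bigl(\sum_{i \in A}\theta_{i}e^{-pr_{i}}\Bigr)^{k-d}\approx p^{-d}J_{\tau}(A).
\end{align*}
If $I$ is empty, the remaining steps have total weight $\approx \rho p^{D}$.
In general their weight is at most $\rho p^{D}(1-t)^{-|I|}$.
This is because passing on an arriving particle has probability $p$,
while the corresponding jump has rate at least $1-t$.
So $I=\emptyset$ contributes $\approx \rho J$, and a general $I$ contributes at most
$2\rho\,(p/(1-t))^{|I|}J_{\tau}(A)$.

For $i\notin A$ and $0\le s\le \tau$ we have $J_{\tau-s}(A)\ge (1-s/\tau)^{D}J_{\tau}(A)$, and hence
\begin{align*}
J_{\tau}(A+i)=\int_{0}^{\tau}e^{-r_{i}s}J_{\tau-s}(A)\,ds\ge \frac{\tau}{8\Lambda^{2}}J_{\tau}(A).
\end{align*}
Here we kept only the range $s\le \tau/(2\Lambda^{2})$.
Thus $p^{|I|}J_{\tau}(A)\le (8\Lambda^{2}/k)^{|I|}J$, and all the non-empty sets $I$ together contribute at most
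\begin{align*}
2\rho J\left\{\Bigl(1+\frac{8\Lambda^{2}}{(1-t)k}\Bigr)^{D}-1\right\}.
\end{align*}
Summing over the sequences, we obtain \eqref{eq:discretization}.
\end{proof}


\end{document}
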